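\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tri}{\null\hfill$\triangle$}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\medskip\par\noindent}

\begin{document}

\title{Convex polytopes for triple loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams built loop spaces out of cubes, and Baues built double loop spaces out of permutahedra.
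We construct the polytopes needed for the third step.
To every \emph{ordered} simple polytope $P$, and in particular to every product of permutahedra, we assign a convex polytope $\Lambda P$ of dimension $\dim P-1$.
Its faces are cellular strings $(F_1,\dots,F_r)$ of $P$, and each such face is the product $\Lambda F_1\times\dots\times\Lambda F_r$.
Gluing these polytopes gives a functorial CW model of $\Omega^3|X|$, for $X$ a 3-reduced simplicial set, with cells indexed by words of words of words in the simplices of $X$.
The model is of finite type when $X$ is, but it is not normalized.
An appendix lists some low-dimensional examples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adams showed in \cite{adams} that the loop space of a simply connected simplicial set can be modeled by words in its simplices, with each simplex replaced by the cube of paths that cross it.
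Milgram \cite{milgram}, for suspensions, and Baues \cite{baues}, in general, took the next step: the paths across a cube form a permutahedron, and the double loop space is glued from products of permutahedra.
Baues asked how to continue.
The difficulty is that the \emph{cellular strings} of a permutahedron, which record how a path can break, are not the faces of a polytope.
Billera--Kapranov--Sturmfels \cite{bks} proved that the proper strings have the homotopy type of a sphere, and that a linear functional selects among them the boundary of a convex polytope, the monotone path polytope of \cite{bs}; see \cite{reiner} for a survey.

This does not yet give a third step.
To glue, one must select a polytope of strings in \emph{every} product of permutahedra, in such a way that each face of a selected polytope is a product of selected polytopes.
Linear functionals on the standard permutahedra cannot do this (Ex.~\ref{ex:nogo}).
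In this paper we make such a selection, and we use it to build triple loop spaces.

As far as we know, no model of this kind was available beyond the double loop space of a general simplicial set.
The cobar construction has been iterated algebraically \cite{smith,rs,fresse}, and the permutahedral structure of double loop spaces was developed further in \cite{ks}.
One can also triangulate Baues's model and start again, but the cells are then no longer indexed by words in the original simplices.

We first describe the construction informally, and then outline the paper.

\subsection{Comparison of \texorpdfstring{$\Lambda P$}{Lambda P} with 2-associahedra}
\label{ss:motivation}

The 2-associahedra of Bottman \cite{bottman} index the degenerations of configurations of marked vertical lines, called seams.
A degenerate configuration consists of several bubbles, and the same seams run through different bubbles.
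Bottman's key idea is to record the seams separately from the bubbles and to make the bubbles agree with that record.
A closed stratum then has a recursive description: it consists of one further degeneration for each bubble, subject to matching along the seams.
It is thus a \emph{fiber} product of smaller 2-associahedra.
The same idea underlies the forest biassociahedra of \cite{chm}, and the recent convex realizations in \cite{bbp} retain these fiber products as faces.

Paths across a simple polytope $P$ can be described in similar terms.
The bubbles are the faces $F_1,\dots,F_r$ that a path crosses.
The seams are the facets of $P$.
Each facet carries a width, which opens and closes as time passes and which persists from one bubble to the next.
A facet that opens in one bubble and closes in a later one imposes a matching condition on the bubbles in between.

For example, a path along one side of a hexagon $H$ crosses three edges, at times $t_1<t_2<t_3$.
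The middle facet opens at $t_1$, starts to close at $t_2$, and is shut at $t_3$.
If it opens at speed $\kappa$ and closes at speed $1$, then
\begin{equation}
\label{eq:hexagon}
t_3-t_2=\kappa\,(t_2-t_1).
\end{equation}
Suppose both factors of $H\times H$ have the same speed.
If their first two crossings are simultaneous, then so are their third crossings.
The three resulting bubbles cannot degenerate independently, just as in a 2-associahedron, and the corresponding face is too small to be their product.

We therefore give different seams different speeds.
Three things must then be shown.
\begin{itemize}
\item The matching conditions become independent, so that the faces are products.
\item The strings that occur still form a convex polytope, although the paths no longer come from a linear functional.
\item The speeds can be chosen so that the outcome is compatible with passing to faces.
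\end{itemize}
Several ingredients are borrowed.
Viewing broken flow lines as the morphisms of a category goes back to Cohen--Jones--Segal \cite{cjs}, and our use of strings is modeled on the necklaces of \cite{ds}.
Removing a degeneracy by a generic displacement is the principle of \cite{fs}.
Convexity is obtained by the standard device of adding successively smaller convex functions \cite{drs}.

\subsection{Plan}

\medskip
\noindent{\bf\S\ref{sec:strings}:}
We define ordered polytopes and recall cellular strings.
We then examine what linear functionals can do.
For a single polytope, a generic functional already gives product faces (Prop.~\ref{prop:generic}).
The obstacle is compatibility between different faces (Ex.~\ref{ex:nogo}).

\medskip
\noindent{\bf\S\ref{sec:construction}:}
We define the trajectories of the widths, and the poset $\Lambda P$ of \emph{admissible} strings.

\medskip
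\noindent{\bf\S\ref{sec:properties}:}
We prove the main combinatorial result.

\medskip
\noindent{\bf Theorem \ref{thm:main}} (Key properties of $\Lambda P$){\bf.}
{\it Let $P$ be an ordered polytope of dimension $d\geq1$.
\begin{itemize}
\item[] \textsc{(convex polytope)} $\Lambda P$ is the face poset of a convex polytope of dimension $d-1$.
\item[] \textsc{(recursive)} The face $(F_1,\dots,F_r)$ of $\Lambda P$ is the product $\Lambda F_1\times\dots\times\Lambda F_r$.
\item[] \textsc{(forgetful)} A projection $P\to Q$ onto a factor induces a map of posets $\Lambda P\to\Lambda Q$.
\end{itemize}}

\medskip
\noindent{\bf\S\ref{sec:loops}:}
We show that these polytopes compute the loop space of any complex of ordered polytopes with one vertex and no edges (Thm.~\ref{thm:loop}).
Applying this three times gives the following result.

\medskip
\noindent{\bf Theorem \ref{thm:triple}} (The triple loop space){\bf.}
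{\it For every 3-reduced $\Delta$-complex $X$ there is a topological monoid $\Lambda^3X\simeq\Omega^3|X|$, functorial in $X$.
It is a CW complex with one cell for each triple word in $X$, and every cell is a convex polytope.
If $X$ has finitely many simplices in each dimension, then $\Lambda^3X$ has finitely many cells in each dimension.}

\medskip
\noindent
Every 3-connected space is weakly equivalent to such an $|X|$.

\medskip
\noindent{\bf\S\ref{app}:}
The appendix gives the face vectors of some small examples.

\subsection{Future directions}

Our solution has two limits, which we leave as open problems.
\begin{itemize}
\item The model is not normalized.
When $X$ comes from a simplicial set, its degenerate simplices are letters like any others, and we use one auxiliary letter.
To remove these letters, as Baues does for double loop spaces, one would need polytopes that are also compatible with the degeneracy maps between permutahedra.
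We do not prove any such compatibility.
\item We do not take a fourth step.
The polytope $\Lambda(H\times H)$ is not simple, so our construction cannot be applied to it.
By Prop.~\ref{prop:generic}, what is missing is again only a compatible choice.
\end{itemize}

\subsection{Glossary of notation, and conventions}

\begin{center}
\begin{tabular}{l|l|l}
notation & interpretation & defined in\\ \hline
$F^-,\ F^+$ & source and sink of a face $F$ & Def.~\ref{def:directed}\\
$\cF_v$ & facets that contain the vertex $v$ & Def.~\ref{def:directed}\\
$\omega=(F_1,\dots,F_r)$ & cellular string & Def.~\ref{def:string}\\
$\kappa_a$ & opening speed of the facet $a$ & Def.~\ref{def:trajectory}\\
$\gamma_z$ & trajectory with initial data $z$ & Def.~\ref{def:trajectory}\\
$C(\omega)$ & initial data whose string is $\omega$ & Def.~\ref{def:trajectory}\\
$\Lambda P$ & poset of admissible strings & Def.-Lem.~\ref{deflem:admissible}\\
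$\fC(K)$, $\Lambda K$ & path category and loop monoid of a complex $K$ & Def.~\ref{def:paths}
\end{tabular}
\end{center}

\smallskip
\begin{center}
\fbox{\parbox{0.95\columnwidth}{
Faces are nonempty, and a polytope is a face of itself.
We identify a polytope with its face poset, and we identify a poset with its order complex when speaking of homotopy types.
Products of polytopes are products of face posets.
We write $\one=(1,\dots,1)$.
The symbol $\Omega$ always denotes the based loop space.}}
\end{center}

\section{Cellular strings and some basic properties}
\label{sec:strings}

\subsection{Ordered polytopes and their strings}

\begin{definition}
\label{def:directed}
A \emph{directed polytope} is a simple convex polytope $P$ with an orientation of its edges that satisfies the following conditions.
\begin{itemize}
\item[] \textsc{(acyclic)} There is no directed cycle.
\item[] \textsc{(ends)} Every face $F$ has exactly one source $F^-$ and exactly one sink $F^+$.
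\item[] \textsc{(single entry)} A directed edge path enters any given facet at most once. Starting in a facet does not count as entering it.
\end{itemize}
Let $\cF_v$ be the set of facets containing the vertex $v$.
Each $a\in\cF_v$ omits exactly one edge at $v$.
We call $a$ \emph{closing at $v$} if that edge points away from $v$, and \emph{opening at $v$} otherwise.
A facet $a$ is \emph{active} if some directed path inside $a$ leads from a vertex where $a$ is opening to a vertex where it is closing.
\tri
\end{definition}

The first two conditions are those of \cite{kalai}.
They imply that every vertex of a face $F$ lies on a directed path in $F$ from $F^-$ to $F^+$.
Faces and products of directed polytopes are directed.
The facets of a face $F$ are the intersections $a\cap F$, where $a$ meets $F$ but does not contain it.
We denote this intersection again by $a$.
Whether $a$ is opening or closing at a vertex of $F$ is the same in $F$ as in $P$, so a facet that is active in $F$ is active in $P$.
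The active facets of a product are those that come from active facets of the factors.

\begin{definition}
An \emph{ordered polytope} is a directed polytope with a total order on its active facets.
Faces receive the induced order.
In a product $P_1\times\dots\times P_m$ of ordered polytopes we list the active facets of $P_1$ first, then those of $P_2$, and so on.

A \emph{projection} $P\to Q$ of ordered polytopes is a map of the form $P\cong Q\times Q'\to Q$, where the first arrow is an isomorphism of directed polytopes and the order on the active facets of $Q$ is induced from $P$.
Isomorphisms, and maps to a point, are projections.
\tri
\end{definition}

\begin{example}
\label{ex:simplex}
Direct $\Delta^n$ by the order of its vertices $0,\dots,n$.
The facet opposite to $j$ is closing at the vertices $i<j$ and opening at the vertices $i>j$.
So a product of simplices is directed and has no active facets.
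\tri
\end{example}

\begin{definition}
\label{def:string}
A \emph{string} from $v$ to $w$ is a sequence $\omega=(F_1,\dots,F_r)$ of faces of positive dimension, its \emph{beads}, with $F_1^-=v$, $F_l^+=F_{l+1}^-$, and $F_r^+=w$.
We allow the empty string when $v=w$.
A \emph{string of $P$} is a string from $P^-$ to $P^+$.
We set
\[
\dim\omega\coloneqq\sum_{l=1}^r(\dim F_l-1).
\]
A string $\omega'$ \emph{refines} $\omega$ if it is obtained by replacing each bead $F_l$ with a string of $F_l$.
\tri
\end{definition}

The strings of dimension zero are the directed edge paths.

\subsection{What linear functionals can do}

This subsection is not used in the proofs of the main theorems.
Let $P\subset\bR^d$ be any polytope, with its edges oriented by a linear functional $\pi$ that is nonconstant on each of them.
Fix a second functional $\psi$.
As $t$ runs through $\bR$, the face of $P$ that maximizes $\psi+t\pi$ is a vertex except at finitely many times $t_1<\dots<t_r$.
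The faces at those times form a string $(F_1,\dots,F_r)$, and such strings are called \emph{coherent}.
By \cite{bs,bks}, the coherent strings are the faces of the monotone path polytope $\Sigma(P,\pi)$.
The face $(F_1,\dots,F_r)$ is a Minkowski sum of rescaled copies of the polytopes $\Sigma(F_l,\pi)$.

\begin{proposition}
\label{prop:generic}
Suppose that the vertices of $P$ have coordinates in a field $k\subset\bR$, and that the coordinates of $\pi$ are algebraically independent over $k$.
Then every face $(F_1,\dots,F_r)$ of $\Sigma(P,\pi)$ is affinely isomorphic to $\prod_l\Sigma(F_l,\pi)$.
\end{proposition}

\begin{proof}
Let $L_l$ be the linear space parallel to $F_l$.
We must show that the spaces $L_l\cap\ker\pi$ are independent.
Choose $k$-linear derivations $\partial_1,\dots,\partial_d$ of $\bR$ with $\partial_i\pi_j=\delta_{ij}$.
The functional $\psi+t_l\pi$ vanishes on $L_l$, which has a basis in $k^d$.
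Differentiating, we find that
\[
\partial_i\psi+(\partial_it_l)\pi+t_le_i^*
\]
also vanishes on $L_l$.
Suppose that $\sum_l w_l=0$ with $w_l\in L_l\cap\ker\pi$.
Evaluating the displayed functional on $w_l$ and summing over $l$ gives $e_i^*(\sum_l t_lw_l)=0$ for all $i$.
So $(t_lw_l)_l$ is another relation of the same kind.
By induction $\sum_l t_l^mw_l=0$ for all $m\geq0$.
The $t_l$ are distinct, so every $w_l$ is zero.
\end{proof}

This is an elementary analogue of the fact that rational curves through a general point are free \cite{kollar}.
It shows that a single polytope can be looped any number of times with product faces.
In Baues's model, however, different faces of a permutahedron are identified with one another.

\begin{example}
\label{ex:nogo}
Let $\pi=(x_1,\dots,x_6)$, with $x_1<\dots<x_6$, be a functional on the standard permutahedron on six letters.
Split the letters into two triples $A$ and $B$.
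In Baues's model the facets $A|B$ and $B|A$ are both identified with $H\times H$, with the factors in opposite orders.

For a triple $a<b<c$, a coherent path that crosses the edges $ab$, $ac$, $bc$ in this order satisfies \eqref{eq:hexagon} with $\kappa=(x_b-x_a)/(x_c-x_b)$.
Denote these ratios by $\kappa_A$ and $\kappa_B$.
Consider the string of $H\times H$ in which the first crossings are simultaneous, the third crossings are simultaneous, and the middle crossing happens earlier in the first factor.
It is coherent in $A|B$ exactly when $\kappa_A>\kappa_B$, and in $B|A$ exactly when $\kappa_B>\kappa_A$.
So the two facets can have the same coherent strings only if $\kappa_A=\kappa_B$.
But then a string of three squares is coherent.
It has dimension 3, whereas proper faces of $\Sigma(H\times H,\pi)$ have dimension at most 2.
Hence no $\pi$ is both compatible with the identifications and has product faces.
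\tri
\end{example}

\section{Construction of \texorpdfstring{$\Lambda P$}{Lambda P}}
\label{sec:construction}

Throughout this section and the next, $P$ is an ordered polytope of dimension $d\geq1$.
We write $\bR^d$ for $\bR^{\cF_{P^-}}$.

\subsection{Trajectories}

\begin{definition}
\label{def:trajectory}
Fix a \emph{speed} $\kappa_a>0$ for each facet $a$.
For a vertex $v$, define a vector $u_v$ indexed by the facets:
\[
u_v(a)\coloneqq
\begin{cases}
-1,& a\text{ is closing at }v,\\
\kappa_a,& a\text{ is opening at }v,\\
0,& v\notin a.
\end{cases}
\]
The \emph{trajectory} $\gamma=\gamma_z$ of $z\in\bR^d$ is the following continuous path of vectors of nonnegative \emph{widths} $\gamma(t)_a$.

Put $v_0\coloneqq P^-$.
For $t\ll0$, let $\gamma(t)_a\coloneqq z_a-t$ if $a\in\cF_{v_0}$, and let all other widths be zero.
Suppose that $\gamma$ is moving with velocity $u_{v_{l-1}}$ and has support $\cF_{v_{l-1}}$.
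If $v_{l-1}=P^+$, it continues in this way forever.
Otherwise some facet is closing.
Let $t_l$ be the first time at which a width drops to zero, and let $D_l$ be the set of facets whose widths do so.
Let $F_l$ be the intersection of the facets in $\cF_{v_{l-1}}\setminus D_l$.
All edges of $F_l$ at $v_{l-1}$ are outgoing, so $F_l^-=v_{l-1}$.
Put $v_l\coloneqq F_l^+$ and continue with velocity $u_{v_l}$.
The facets in $\cF_{v_l}$ that do not contain $F_l$ are opening at $v_l$, so the support immediately becomes $\cF_{v_l}$.

By \textsc{(acyclic)} this process stops.
It produces a string $(F_1,\dots,F_r)$ of $P$, with \emph{break times} $t_1<\dots<t_r$.
We write $C(\omega)\subset\bR^d$ for the set of those $z$ whose string is $\omega$.
\tri
\end{definition}

The sets $C(\omega)$ partition $\bR^d$.
They are invariant under positive scaling, and under translation by $\bR\one$, which shifts time.
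A \emph{life} of a facet is a maximal open time interval on which its width is positive.

\begin{lemma}
\label{lem:basic}
Trajectories have the following properties.
\begin{itemize}
\item[(a)] $C(\omega)$ is defined by $\dim\omega$ linear equations and finitely many strict linear inequalities, with coefficients in $\bZ[\kappa]$.
On $C(\omega)$, the break times and the vectors $\gamma(t_l)$ are linear functions of $z$.
\item[(b)] $C(\omega)$ does not depend on the speeds of the inactive facets.
\item[(c)] While all facets that contain a face $G$ have positive width, the other widths follow the rule of Def.~\ref{def:trajectory} for $G$, with the restricted speeds.
\item[(d)] A trajectory of a product is a pair of trajectories of the factors.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The string $\omega$ determines the vertices $v_l$ and the sets $D_l$, and $\#D_l=\dim F_l$.
Choose $a_l\in D_l$.
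Starting from $t_1=z_{a_1}$ and $\gamma(t_1)=z-t_1\one$, the formulas
\[
t_l=t_{l-1}+\gamma(t_{l-1})_{a_l},\qquad
\gamma(t_l)=\gamma(t_{l-1})+(t_l-t_{l-1})\,u_{v_{l-1}}
\]
define linear functions of $z$.
We claim that $z\in C(\omega)$ exactly when, for each $l$,
\begin{equation}
\label{eq:cone}
\gamma(t_l)_a=0\quad(a\in D_l\setminus\{a_l\}),\qquad
\gamma(t_l)_b>0\quad(b\supset F_l).
\end{equation}
These conditions are clearly necessary.
Suppose that they hold.
A facet that is closing at $v_{l-1}$ contains $F_{l-1}$, so $t_l>t_{l-1}$.
Each width in $\cF_{v_{l-1}}$ is affine on $[t_{l-1},t_l]$, nonnegative at both ends, and positive at one end at least.
So it is positive in between, and the formulas describe $\gamma_z$.

(b) Only the widths of closing facets influence the string.
The speed $\kappa_a$ affects the width of a closing facet $a$ only if $a$ was opening earlier in the same life.
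In that case $a$ is active.

(c) and (d) follow directly from the definition.
\end{proof}

\subsection{Admissible strings}

Let $\kappa_1,\dots,\kappa_m$ be the speeds of the active facets, listed in their given order.
We call the speeds \emph{$N$-steep} if $\kappa_1\geq N$ and $\kappa_{j+1}\geq\kappa_j^N$ for all $j$.

\begin{deflem}
\label{deflem:admissible}
There is an $N\geq2$ such that the set of strings $\omega$ with $C(\omega)\neq\emptyset$ is the same for all $N$-steep speeds.
We call these strings \emph{admissible}.
We denote by $\Lambda P$ the set of admissible strings, ordered by refinement.
\end{deflem}

\begin{proof}
There are finitely many strings.
By Lemma~\ref{lem:basic}(a,b) and Fourier--Motzkin elimination, the signs of finitely many polynomials in $\bQ[\kappa_1,\dots,\kappa_m]$ decide which $C(\omega)$ are empty.
Order monomials lexicographically, comparing the exponents of $\kappa_m$ first.
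For $N$ large and $N$-steep speeds, each of these polynomials that is nonzero has the sign of its leading coefficient.
\end{proof}

By construction, $\Lambda P$ depends only on the face poset of $P$, its orientation, and the order of its active facets.
For a point $Q$, we let $\Lambda Q$ consist of the empty string.

The reason for this choice of speeds is that a subfamily of an $N$-steep family is again $N$-steep.
So for $N$ large, one family of speeds computes $\Lambda F$ for every face $F$ of $P$ at once.
\emph{In the next section we fix such a family, with $\kappa_1,\dots,\kappa_m$ algebraically independent over $\bQ$.}

\section{Key properties of \texorpdfstring{$\Lambda P$}{Lambda P}}
\label{sec:properties}

\begin{theorem}[Key properties of $\Lambda P$]
\label{thm:main}
Let $P$ be an ordered polytope of dimension $d\geq1$.
\begin{itemize}
\item[] \textsc{(convex polytope)} $\Lambda P$ is the face poset of a convex polytope of dimension $d-1$.
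The normal cone of the face $\omega$ has relative interior $C(\omega)$, and this face has dimension $\dim\omega$.
\item[] \textsc{(recursive)} For $\omega=(F_1,\dots,F_r)\in\Lambda P$, concatenation is an isomorphism of posets
\[
\Lambda F_1\times\dots\times\Lambda F_r\longrightarrow\{\omega'\in\Lambda P\mid\omega'\leq\omega\}.
\]
\item[] \textsc{(forgetful)} A projection $P\to Q$ induces a map of posets $\Lambda P\to\Lambda Q$, given by projecting each bead and discarding the beads that become points.
\end{itemize}
\end{theorem}

\begin{proof}
We prove \textsc{(recursive)} in Prop.~\ref{prop:recursive} and \textsc{(convex polytope)} in Prop.~\ref{prop:convex}.
For \textsc{(forgetful)}, steep speeds for $P$ restrict to steep speeds for $Q$.
By Lemma~\ref{lem:basic}(d), an admissible string therefore projects to an admissible string.
Projection clearly preserves refinement.
\end{proof}

We begin by showing that the matching conditions along the seams are independent.

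\begin{lemma}
\label{lem:codim}
If $\omega$ is admissible, then $C(\omega)$ has codimension $\dim\omega$ in $\bR^d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) the codimension is at most $\dim\omega$, so we need an upper bound on $\dim C(\omega)$.
The pattern of lives depends only on $\omega=(F_1,\dots,F_r)$.
Let $n$ be the number of lives that begin at $-\infty$ and end at a finite time, and let $b$ be the number of bounded lives.
Exactly $\dim F_l$ lives end at $t_l$, so
\begin{equation}
\label{eq:count}
\sum_l\dim F_l=n+b.
\end{equation}
If the first life of $a\in\cF_{P^-}$ ends, then $z_a$ is a linear function of the break times.
So $z\in C(\omega)$ is determined linearly by $\mathbf t=(t_1,\dots,t_r)$ and by the remaining $d-n$ coordinates of $z$.

A facet is opening at the start of a bounded life and closing at its end, so it is active.
Moreover, no facet has two bounded lives.
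Indeed, if a life of $a$ begins at $t_l$, then $a$ contains $F_l^+$ but not $F_l$.
A directed path across $F_l$ through a vertex outside $a$ must then enter $a$.
Two such beads would contradict \textsc{(single entry)}.

A bounded life of $a$ imposes the equation
\[
E_a(\mathbf t)\coloneqq K_a(\mathbf t)-\kappa_aO_a(\mathbf t)=0,
\]
where $O_a$ and $K_a$ are the total times for which $a$ is opening and closing during this life.
These are linear forms with integer coefficients.
Fix the break times $\mathbf t$ of a point of $C(\omega)$, so that $O_a(\mathbf t)>0$.
Choose derivations $\partial_c$ of $\bR$, indexed by the active facets, with $\partial_c\kappa_a=\delta_{ac}$.
Applying $\partial_c$ to $E_a(\mathbf t)=0$ gives
\[
E_a(\partial_c\mathbf t)=\delta_{ac}\,O_a(\mathbf t).
\]
So the $b$ linear forms $E_a$ are independent.
With \eqref{eq:count}, we obtain $\dim C(\omega)\leq(r-b)+(d-n)=d-\dim\omega$.
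\end{proof}

\begin{proposition}
\label{prop:recursive}
Let $\omega=(F_1,\dots,F_r)$ be admissible, and let $z\in C(\omega)$ have break times $t_1,\dots,t_r$.
\begin{itemize}
\item[(a)] For small $\delta\in\bR^d$, the string of $z+\delta$ is a concatenation $\varphi_1\cdots\varphi_r$ with $\varphi_l\in\Lambda F_l$.
The break times of the part $\varphi_l$ are $t_l+O(|\delta|)$.
\item[(b)] Every such concatenation occurs for arbitrarily small $\delta$.
\item[(c)] Every admissible refinement of $\omega$ is such a concatenation.
\end{itemize}
In particular, \textsc{(recursive)} holds.
\end{proposition}

\begin{proof}
\step{Step 1: We follow the perturbed trajectory through the beads one at a time, and prove (a).}
Choose times $\theta_0<t_1<\theta_1<\dots<t_r<\theta_r$ and facets $a_l\in D_l$.
Write $\gamma\coloneqq\gamma_z$ and $\gamma'\coloneqq\gamma_{z+\delta}$.
Suppose inductively that $\gamma'(\theta_{l-1})$ has support $\cF_{v_{l-1}}$ and lies within $O(|\delta|)$ of $\gamma(\theta_{l-1})$.
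This holds for $l=1$.
Define $t_l'\in\bR$, and $\eta^l\in\bR^{D_l}$ with $\eta^l_{a_l}=0$, by
\[
\theta_{l-1}+\gamma'(\theta_{l-1})_a=t_l'+\eta^l_a\qquad(a\in D_l).
\]
Then $t_l'-t_l$ and $\eta^l$ are $O(|\delta|)$.

As long as the facets containing $F_l$ keep positive width, Lemma~\ref{lem:basic}(c) shows that the other widths follow the trajectory of $t_l'\one+\eta^l$ in $F_l$.
Let $\varphi_l\in\Lambda F_l$ be the string of $\eta^l$.
By Lemma~\ref{lem:basic}(a) its break times, shifted by $t'_l$, are $t_l'+O(|\eta^l|)$.
So $\gamma'$ and $\gamma$ have the same velocity on $[\theta_{l-1},\theta_l]$, outside an interval of length $O(|\delta|)$.
The facets containing $F_l$ have positive $\gamma$-width on all of $[\theta_{l-1},\theta_l]$.
For small $\delta$ they therefore keep positive $\gamma'$-width, and
\begin{equation}
\label{eq:passage}
\gamma'(\theta_l)=\gamma'(\theta_{l-1})+(t_l'-\theta_{l-1})\,u_{v_{l-1}}+(\theta_l-t_l')\,u_{v_l}+\Psi_l(\eta^l).
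\end{equation}
Here $\Psi_l$ integrates the difference between the velocity along $\varphi_l$ and the velocity that jumps directly from $u_{v_{l-1}}$ to $u_{v_l}$ at time $t'_l$.
It depends only on $\eta^l$, and $\Psi_l(\eta^l)=O(|\eta^l|)$.
This completes the induction and proves (a).

\step{Step 2: We show that the beads can be perturbed independently, and prove (b).}
Apart from the terms $\Psi_l$, the recursion \eqref{eq:passage} is affine in $\delta$.
Hence
\begin{equation}
\label{eq:triangular}
\eta^l=\lambda^l(\delta)+\Phi^l(\eta^1,\dots,\eta^{l-1}),
\end{equation}
where $\lambda^l$ is linear and $\Phi^l=O(|\eta^1|+\dots+|\eta^{l-1}|)$.
For small $\delta$, the point $z+\delta$ lies in $C(\omega)$ exactly when all $\eta^l$ vanish, that is, when $\delta$ is in the kernel of $\lambda\coloneqq(\lambda^1,\dots,\lambda^r)$.
The target of $\lambda$ has dimension $\dim\omega$, so $\lambda$ is surjective by Lemma~\ref{lem:codim}.

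Given $\varphi_l\in\Lambda F_l$, choose small vectors $\eta^l\in C(\varphi_l)$ with $\eta^l_{a_l}=0$.
Using a linear right inverse of $\lambda$, choose a small $\delta$ with $\lambda^l(\delta)=\eta^l-\Phi^l(\eta^1,\dots,\eta^{l-1})$ for all $l$.
By \eqref{eq:triangular} and induction on $l$, this $\delta$ produces the chosen vectors $\eta^l$.
This proves (b).

\step{Step 3: We prove (c).}
Let $\varphi_1\cdots\varphi_r$ be an admissible refinement of $\omega$, and take a trajectory with this string.
During the part $\varphi_l$, all facets that contain $F_l$ have positive width.
By Lemma~\ref{lem:basic}(c), $\varphi_l$ is the string of a trajectory of $F_l$.
Finally, a refinement of $\omega$ determines its parts $\varphi_l$, by cutting at the vertices $v_l$.
So concatenation is an isomorphism of posets.
\end{proof}

It remains to prove convexity.
The point is that a trajectory makes its choices one after another, and that each choice takes the minimum of finitely many linear functions.

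\begin{proposition}
\label{prop:convex}
$\Lambda P$ satisfies \textsc{(convex polytope)}.
\end{proposition}

\begin{proof}
Number the vertices of $P$ from $0$ to $M$ so that the numbers increase along edges.
For $0\leq j<M$, let $\tau_j(z)$ be the first break time $t_l$ of $\gamma_z$ for which $v_l$ has number greater than $j$.
The vertices of a bead have numbers between those of its source and its sink.
So Prop.~\ref{prop:recursive}(a) shows that $\tau_j$ is continuous.

Call the closure of $C(\omega)$ a \emph{chamber} when $\omega$ is an admissible edge path.
By Lemma~\ref{lem:codim}, the chambers are $d$-dimensional cones that cover $\bR^d$.
Their interiors are disjoint, and each $\tau_j$ is linear on each of them.

\step{Step 1: For small $\epsilon>0$, the function $h\coloneqq-\sum_j\epsilon^j\tau_j$ is convex, and its domains of linearity are the chambers.}
Consider two chambers that meet in codimension one.
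Let $\alpha$ be the longest common initial part of their edge paths.
Let $v$ be its last vertex, and let $j$ be the number of $v$.
The set $R$ of those $z$ whose string begins with $\alpha$ is defined by the strict inequalities \eqref{eq:cone} for the edges of $\alpha$.
So $\overline R$ is a convex cone that contains both chambers.

On $\overline R$ the functions $\tau_i$ with $i<j$ are linear.
The function $\tau_j$ is the minimum of linear forms $\ell_a$, one for each facet $a$ that is closing at $v$; the form $\ell_a$ is the time at which $a$ would shut.
The two paths leave $v$ along different edges.
So on the interiors of the two chambers, the minimum is attained strictly by two different forms.
Hence $\tau_j$ is strictly concave across the common wall, while the $\tau_i$ with $i<j$ do not bend there.
For small $\epsilon$, the function $h$ is thus strictly convex across this wall.

There are finitely many walls, so one $\epsilon$ works for all of them.
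Then $h$ is convex on every generic line, and hence convex by continuity.
Its slope along a generic line increases strictly at each wall, so different chambers carry different linear functions.

\step{Step 2: We identify the faces.}
The function $h$ is the support function of a polytope whose maximal normal cones are the chambers.
Two points lie in the relative interior of the same normal cone exactly when they lie in the same chambers.
Let $z\in C(\omega)$, with $\omega=(F_1,\dots,F_r)$.
By Prop.~\ref{prop:recursive}, the chambers that contain $z$ correspond to the concatenations of admissible edge paths of $F_1,\dots,F_r$.

This set of paths depends only on $\omega$, and it also determines $\omega$.
Indeed, every edge of $F_l$ at $F_l^-$ begins some admissible edge path of $F_l$, since any one initial coordinate can be made the smallest.
So the first edges of these paths span $F_1$, the edges that follow $F_1^+$ span $F_2$, and so on.

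Therefore the nonempty sets $C(\omega)$ are the relative interiors of the normal cones.
By Prop.~\ref{prop:recursive}, $C(\omega)$ lies in the closure of $C(\omega')$ exactly when $\omega'\leq\omega$.
So the face poset is $\Lambda P$.
By Lemma~\ref{lem:codim} the face $\omega$ has dimension $\dim\omega$.
The largest face is the string $(P)$, with $C((P))=\bR\one$, and it has dimension $d-1$.
\end{proof}

\section{Loop spaces}
\label{sec:loops}

We use the following standard facts.
\begin{itemize}
\item A map of posets $f$ is a homotopy equivalence if each fiber $f^{-1}\{q'\mid q'\leq q\}$ is contractible \cite[Prop.~1.6]{quillen}.
\item Freely attaching an object, or a cell of morphisms, to a cofibrant simplicial category is a homotopy pushout.
The classifying space functor $B$ preserves homotopy colimits.
A simplicial category has contractible classifying space if it has an object to which all mapping spaces are contractible \cite{bergner,lurie}.
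\item A connected simplicial monoid $M$ is equivalent to $\Omega BM$ \cite{may}.
\end{itemize}

\subsection{Looping a complex of ordered polytopes}

\begin{definition}
Let $\cS$ be the category of ordered polytopes, in which a morphism $Q\to P$ is a projection of $Q$ onto a face of $P$.
These morphisms compose, because a face of a product is a product of faces.
Identify $P$ with the presheaf it represents, and let $\partial P\subset P$ consist of the morphisms whose image is a proper face.
A \emph{complex} is a presheaf $K$ on $\cS$ obtained from $\emptyset$ by attaching \emph{cells} $P$ along maps $\partial P\to K$, in order of dimension.
Its realization $|K|$ is obtained by gluing the corresponding order complexes.
\tri
\end{definition}

Any union of faces of $P$, such as $\partial P$, is a complex whose cells are those faces.
An attaching map amounts to a compatible choice, for each proper face of $P$, of a projection onto an earlier cell.

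\begin{definition}
\label{def:paths}
Let $\fC(P)$ be the following simplicial category.
Its objects are the vertices of $P$.
The space $\fC(P)(v,w)$ is the nerve of the poset of \emph{all} strings from $v$ to $w$, in which $\omega'\leq\omega$ if $\omega'$ is obtained by replacing each bead of $\omega$ with an \emph{admissible} string of that bead.
Composition is concatenation.

By \textsc{(recursive)} this relation is a partial order, and by \textsc{(forgetful)} $\fC$ is a functor on $\cS$.
We extend $\fC$ to complexes by colimits.
If $K$ has a single vertex, then $\fC(K)$ is a simplicial monoid, and we denote its realization by $\Lambda K$.
\tri
\end{definition}

In \S\ref{sec:loops} the letter $K$, possibly decorated, always denotes a complex, so $\Lambda K$ will not be confused with the polytopes $\Lambda P$.

\begin{theorem}
\label{thm:loop}
There is a natural equivalence $B\fC(K)\simeq|K|$.
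If $K$ has one vertex and no edges, then $\Lambda K\simeq\Omega|K|$.
In that case $\Lambda K$ is a CW complex with one cell $\Lambda P_1\times\dots\times\Lambda P_m$ for each word $(P_1,\dots,P_m)$, $m\geq0$, in the positive-dimensional cells of $K$.
\end{theorem}

\begin{proof}
\step{Step 1: For $\dim P\geq1$, the category $\fC(P)$ is obtained from $\fC(\partial P)$ by freely attaching the cell $\Lambda P$ to the morphisms from $P^-$ to $P^+$.}
A simplex of a mapping space of $\fC(P)$ is a chain $\omega_0\leq\dots\leq\omega_n$.
Cutting at the vertices between the beads of $\omega_n$ factors it uniquely into chains whose top string is a single bead.
So in each simplicial degree, $\fC(P)$ is the free category on these chains.
The chains with top string $(F)$ are the simplices of the order complex of $\Lambda F$ that do not lie in its boundary.

Let $L$ be a union of faces of $P$.
We have shown that the subcategory of strings with beads in $L$ is built from the vertices of $L$ by attaching one cell $\Lambda F$ for each positive-dimensional face $F$ of $L$.
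By induction on $\dim P$ and on the number of faces, this subcategory is $\fC(L)$, and the claim follows.

In particular, $K\mapsto B\fC(K)$ takes cell attachments to homotopy pushouts.
The description of the cells of $\Lambda K$ also follows, since $\fC(K)$ is then free in each simplicial degree.

\step{Step 2: For $F$ of positive dimension, the map that sends a proper admissible string of $F$ to its first bead is a homotopy equivalence onto the poset of proper, positive-dimensional faces of $F$ that contain $F^-$.}
These faces correspond to the nonempty proper subsets $J$ of $\cF_{F^-}$, taken in $F$; the set $J$ lists the facets that do not contain the face.
The strings whose first bead lies in the face given by $J$ form a subcomplex of $\Lambda F$.
The union of their cones $C(\omega)$ is the open set
\[
U=\Bigl\{z\ \Big|\ \min_{a\in J}z_a<\min_{a\notin J}z_a\Bigr\}.
\]
Modulo $\bR\one$ and scaling, $U$ is a union of open cells of the sphere dual to $\partial\Lambda F$.
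It therefore deformation retracts onto the order complex of those cells.
Also, $U$ is star-shaped about the vector that equals $-1$ on $J$ and $0$ elsewhere.
So all fibers are contractible, and Quillen's lemma applies.

\step{Step 3: $B\fC(P)$ is contractible.}
We show that $Z(v)\coloneqq\fC(P)(v,P^+)$ is contractible, by downward induction on $v$.
The space $Z(P^+)$ is a point.
Let $v\neq P^+$.
For each positive-dimensional face $F$ with source $v$, let $Z_F\subset Z(v)$ consist of the strings whose first bead is contained in $F$.
The largest such face is spanned by all outgoing edges at $v$, and for that face $Z_F=Z(v)$.
We prove by induction on $F$ that $Z_F$ is contractible.

Let $Z_{<F}$ be the union of the $Z_G$ with $G\subsetneq F$.
Then $Z_F$ is the pushout of
\[
Z_{<F}\longleftarrow\partial\Lambda F\times Z(F^+)\longrightarrow\Lambda F\times Z(F^+).
\]
The first two spaces map to the poset of Step 2 by taking the first bead.
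The map from $Z_{<F}$ is an equivalence by the inductive hypothesis and Quillen's lemma.
The map from $\partial\Lambda F\times Z(F^+)$ is an equivalence by Step 2, since $Z(F^+)$ is contractible.
So the left arrow is an equivalence; when $F$ is an edge, both spaces are empty.
Hence $Z_F\simeq\Lambda F\times Z(F^+)$, which is contractible.

\step{Step 4: We compare $B\fC(K)$ with $|K|$.}
Let $\Phi$ be either of these two functors of $K$.
It takes cell attachments to homotopy pushouts, it preserves increasing unions, and each $\Phi(P)$ is contractible.
Consider the natural maps
\[
N(\cS/K)\longleftarrow\operatorname*{hocolim}_{P\to K}\Phi(P)\longrightarrow\Phi(K),
\]
where $N(\cS/K)$ is the nerve of the category of elements.
The left map is an equivalence.
The functor $K\mapsto N(\cS/K)$ preserves colimits and monomorphisms, so it too takes cell attachments to homotopy pushouts.
The right map is an equivalence for $K=P$, because $\cS/P$ has a terminal object.
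Since $\partial P$ is a complex of smaller dimension, it is an equivalence for all $K$, by induction on the skeleta.
Thus $B\fC(K)\simeq N(\cS/K)\simeq|K|$.

If $K$ has one vertex and no edges, then $\Lambda K$ has a single 0-cell.
It is therefore connected, and $\Lambda K\simeq\Omega B\fC(K)\simeq\Omega|K|$.
\end{proof}

\subsection{Looping a prism gives an ordered polytope}

To iterate Thm.~\ref{thm:loop}, we need the cells of the first two stages to be ordered polytopes.
Consider a product of simplices $P=\Delta^{n_1}\times\dots\times\Delta^{n_k}$, with its factors listed in order.
Its initial coordinates are $z_{ij}$ for $1\leq j\leq n_i$, where $(i,j)$ is the facet opposite to the vertex $j$ of the $i$-th factor.
By Ex.~\ref{ex:simplex}, this facet has width $z_{ij}-t$ until the $i$-th coordinate of the current vertex reaches or passes $j$.

Every string $(F_1,\dots,F_r)$ of $P$ is admissible.
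To realize it, set $z_{ij}\coloneqq l$ if $j$ is a non-initial vertex of the $i$-th factor of $F_l$, and set $z_{ij}\coloneqq r+1$ if there is no such $l$.
In the second case we say that $(i,j)$ is \emph{skipped}.
In particular, $\Lambda\Delta^n$ is Adams's cube $(\Delta^1)^{n-1}$, and $\Lambda\bigl((\Delta^1)^n\bigr)$ is the permutahedron on $n$ letters.

\begin{deflem}
\label{deflem:prism}
Let $P$ be a \emph{prism}, meaning a product as above with all $n_i\leq2$.
Order the labels $(i,j)$ lexicographically, and give an edge of $P$ the label $(i,j)$ if it moves the $i$-th coordinate to $j$.
An edge path of $P$ is then a sequence of labels.
Orient the edges of $\Lambda P$ by the moves
\[
\cdots a\,b\cdots\ \longrightarrow\ \cdots b\,a\cdots,
\qquad\qquad
\cdots(i,1)\,(i,2)\cdots\ \longrightarrow\ \cdots(i,2)\cdots,
\]
where $a<b$ belong to different factors.

Then $\Lambda P$ is a directed polytope.
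Each of its active facets is the set $A_v$ of paths through some vertex $v\neq P^\pm$.
We order these facets by the lexicographic order of the vertices $v$.
With this order, the isomorphisms of \textsc{(recursive)} are isomorphisms of ordered polytopes.
\end{deflem}

\begin{proof}
\step{Step 1: $\Lambda P$ is simple, and satisfies \textsc{(acyclic)} and \textsc{(ends)}.}
The chamber of an edge path is defined by requiring that $z$ increase along its labels, and that $z_{i1}\geq z_{i2}$ whenever $(i,1)$ is skipped.
These are $d-1$ inequalities on $\bR^d/\bR\one$, so the chamber is simplicial.

An edge of $\Lambda P$ is a string with exactly one 2-dimensional bead and all other beads edges.
That bead is a square or a triangle, which gives the two moves.
Each move crosses a wall $z_a=z_b$, with $a<b$, from $z_a<z_b$ to $z_a>z_b$.
So it displaces the vertex of $\Lambda P$ by a positive multiple of $e_a-e_b$.
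The orientation is therefore induced by any linear functional with strictly decreasing coordinates, which gives both conditions.

\step{Step 2: $\Lambda P$ satisfies \textsc{(single entry)}.}
A string with $r$ beads and $s$ skipped labels has dimension $d-r-s$.
So the facets of $\Lambda P$ are the sets $A_v$, for which $(r,s)=(2,0)$, and the sets of paths that skip a given label $(i,1)$, for which $(r,s)=(1,1)$.
No move restores a skipped label.
A facet of the second kind is therefore never left, and it is inactive.

We show that a sequence of moves that leaves $A_v$ never returns to it.
Call a label $(i,j)$ \emph{early} if $j\leq v_i$, and \emph{late} otherwise.
A path passes through $v$ exactly when its early labels precede its late ones and it skips no $(i,1)$ with $v_i=1$.
Skipping such a label is permanent.
The only other way to leave $A_v$ is to move a late label $b$ in front of an early label $a=(i,v_i)$ with $a<b$.

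The property that some late label greater than $a$ precedes $a$ then persists for as long as $a$ is present.
Indeed, a transposition never undoes an inversion.
If the late label is $(i',1)$ and it gets skipped, then the adjacent label $(i',2)$ takes its place.
Finally, if $a$ itself gets skipped, then $v_i=1$, and we are in the permanent case.

\step{Step 3: We check compatibility with faces.}
The faces of a prism are prisms, and the two moves are the same in a face as in $P$.
So the face $(F_1,\dots,F_r)$ of $\Lambda P$ carries the product orientation.
Its active facets are among the $A_v$, where $v\neq F_l^\pm$ is a vertex of some $F_l$.
The lexicographic order of the vertices of $P$ restricts to that of each $F_l$, and it increases along edges.
It therefore lists the vertices in $F_1$ first, then those in $F_2$, and so on.
This is the order on the product.
\end{proof}

In particular, products of permutahedra are ordered polytopes, compatibly with the identifications of their faces.
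Thm.~\ref{thm:main} thus provides the selection asked for in the introduction.

\subsection{The triple loop space}

Let $E$ be the $\Delta$-complex (semisimplicial set) with exactly one simplex $e_n$ in each dimension.
It is contractible.
A \emph{3-reduced $\Delta$-complex} is a $\Delta$-complex $X\supset E$ with $X_n=\{e_n\}$ for $n\leq3$.
Morphisms are required to fix $E$.
A simplicial set with trivial 3-skeleton gives such an $X$, of the same homotopy type, by forgetting its degeneracy maps.
Every 3-connected space has a model of this kind.

\begin{definition}
A \emph{letter} is either a simplex $\sigma\in X_n$ with $n\geq2$, or an additional symbol $u$.
Its polytope is $P_\sigma\coloneqq\Lambda\Delta^n=(\Delta^1)^{n-1}$, resp.\ $P_u\coloneqq\Delta^2$.
The factors of $P_\sigma$ are indexed by the inner vertices $1,\dots,n-1$ of $\Delta^n$.
Each is directed from skipping that vertex to breaking at it.

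A \emph{word} $w$ is a finite sequence of letters.
Its prism $P_w$ is the product of their polytopes.
A word is \emph{trivial} if all its letters lie in $E\cup\{u\}$.
A \emph{double word} is a nonempty sequence $W=(w_1,\dots,w_m)$ of nontrivial words.
A \emph{triple word} is a possibly empty sequence $(W_1,\dots,W_k)$ of double words.
We set
\[
P_W\coloneqq\Lambda P_{w_1}\times\dots\times\Lambda P_{w_m},
\qquad
P_{(W_1,\dots,W_k)}\coloneqq\Lambda P_{W_1}\times\dots\times\Lambda P_{W_k},
\]
where $P_W$ is ordered by Def.-Lem.~\ref{deflem:prism}.
\tri
\end{definition}

\begin{theorem}[The triple loop space]
\label{thm:triple}
For every 3-reduced $\Delta$-complex $X$ there is a topological monoid $\Lambda^3X\simeq\Omega^3|X|$, functorial in $X$.
It is a CW complex with one cell for each triple word.
That cell is the convex polytope $P_{(W_1,\dots,W_k)}$, and it is attached along each of its faces by the maps of \textsc{(recursive)} and \textsc{(forgetful)}.
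If $X$ has finitely many simplices in each dimension, then $\Lambda^3X$ has finitely many cells in each dimension.
\end{theorem}

\begin{proof}
\step{Step 1: We build a monoid $M\simeq\Omega|X|$ out of the prisms $P_w$.}
Let $K_X$ be the complex obtained from $X$ by collapsing its one edge, and define $K_E\subset K_X$ in the same way.
By Thm.~\ref{thm:loop}, $B\Lambda K_X\simeq|K_X|$ and $B\Lambda K_E\simeq|K_E|$, compatibly with the inclusions.
The cells of $\Lambda K_X$ are the cubes $P_w$ for the words $w$ that do not contain $u$.

The space $|K_E|$ is the quotient of a contractible space by a circle, so it is equivalent to $S^2$.
Thus $\pi_1(\Lambda K_E)\cong\bZ$, generated by the unique 1-cell $P_{e_2}$.
Freely attach the triangle $P_u$ to the monoids $\Lambda K_E$ and $\Lambda K_X$, gluing each of its three directed edges to $P_{e_2}$.
Call the resulting monoids $N\subset M$.
The attaching loop has class $1+1-1=1$.
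So $BN$ is obtained from $S^2$ by attaching a 3-cell along a map of degree $\pm1$, and it is contractible.
Since $N$ is connected, $N$ is contractible.
Furthermore, $BM$ is the homotopy pushout of $|K_X|\leftarrow|K_E|\to BN$.
Hence
\[
BM\simeq|K_X|/|K_E|=|X|/|E|\simeq|X|,
\]
and $M\simeq\Omega|X|$ because $M$ is connected.

The cells of $M$ are the prisms $P_w$ for all words $w$, and $N$ is the union of the cells of trivial words.
A face of $P_\sigma$ is a string in $\Delta^n$.
It is glued to the word formed by the corresponding faces of $\sigma$, with the edges omitted.
Since $\Lambda\Delta^1$ is a point, this gluing is an isomorphism of prisms that preserves the order of the factors.
The same is true for the faces of $P_u$, and hence for the faces of every $P_w$.

\step{Step 2: We build a complex of ordered polytopes that models $\Omega^2|X|$.}
Collapsing $N$ turns $M$ into a complex $K_1$ with $|K_1|=M/N\simeq\Omega|X|$.
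It has one vertex, and one cell $P_w$ for each nontrivial word.
Such a word contains a simplex of dimension at least 4, so $\dim P_w\geq3$.
Each face of $P_w$ is either identified with a cell as in Step 1 or sent to the vertex.

By Thm.~\ref{thm:loop}, $\Lambda K_1\simeq\Omega^2|X|$.
Its cells are one vertex and the polytopes $P_W$, for $W$ a double word.
By \textsc{(recursive)}, a face of $P_W$ is a product $\Lambda G_1\times\dots\times\Lambda G_p$, where each $G_j$ is a face of one of the prisms $P_{w_i}$.
The attaching map erases the factors $\Lambda G_j$ for which $G_j$ is sent to the vertex of $K_1$.
It identifies the product of the remaining factors with the cell of the corresponding double word, or with the vertex if none remain.
By Def.-Lem.~\ref{deflem:prism}, this is a projection of ordered polytopes.
These projections are compatible with passing to smaller faces, because they come from the functor $\fC$.
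So they define a complex $K_2$ with $|K_2|=\Lambda K_1$.

\step{Step 3: We loop once more.}
The complex $K_2$ has one vertex, and its other cells have dimension at least 2.
Define $\Lambda^3X\coloneqq\Lambda K_2$.
By Thm.~\ref{thm:loop},
\[
\Lambda^3X\simeq\Omega|K_2|\simeq\Omega^3|X|,
\]
and the cells and attaching maps are as stated.
The cells are convex polytopes by Thm.~\ref{thm:main}.

A morphism $X\to Y$ sends words to words of the same shape, and it sends trivial words to trivial words.
It thus induces maps of the complexes $K_1$ and $K_2$, and hence of $\Lambda^3X$.

Finally, every letter, every $\Lambda P_w$ with $w$ nontrivial, and every $\Lambda P_W$ has positive dimension.
So if there are finitely many letters of each dimension, then there are finitely many words, double words, and triple words of each dimension.
\end{proof}

\appendix

\section{2- and 3-dimensional examples}
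\label{app}

Write $H$ for the hexagon and $\Pi_4$ for the permutahedron on four letters.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$P$ & face vector of $\Lambda P$ & simple?\\ \hline
$\Delta^3$ & $(4,4,1)$ & yes\\ \hline
$\Delta^2\times\Delta^1$ & $(5,5,1)$ & yes\\ \hline
$\Delta^1\times\Delta^1\times\Delta^1$ & $(6,6,1)$ & yes\\ \hline
$H\times\Delta^1$ & $(8,8,1)$ & yes\\ \hline
$\Pi_4$ & $(14,14,1)$ & yes\\ \hline
$H\times H$ & $(76,124,50,1)$ & no\\ \hline
\end{tabular}
\end{center}

\medskip

The rule of Def.~\ref{def:trajectory} can be run backwards as well as forwards.
So each facet of $P$ is a bead of exactly one admissible string.
When $\dim P=3$, the polygon $\Lambda P$ therefore has one edge for each facet of $P$.
This gives the first five rows.

For $H\times H$, choose a side of each hexagon; there are four ways to do so.
Let the crossing times be $t_1<t_2<t_3$ and $t_1'<t_2'<t_3'$.
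By \eqref{eq:hexagon}, we have $t_2=(1-\mu)t_1+\mu t_3$ and $t_2'=(1-\mu')t_1'+\mu't_3'$ for constants $\mu\neq\mu'$, say $\mu<\mu'$.
Of the 20 shuffles of these times, the only one that cannot occur is
\[
t_1<t_1'<t_2'<t_2<t_3<t_3'.
\]
So there are $4\cdot19=76$ vertices.
There are 12 facets with a 3-dimensional bead, 2 with two hexagonal beads, and $4\cdot9=36$ with two square beads, for a total of 50.
Euler's formula gives 124 edges.
A simple 3-polytope with 76 vertices has 114 edges, so $\Lambda(H\times H)$ is not simple.

\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{bbp} S. Backman, N. Bottman, D. Poliakova, \emph{A polytopal realization of higher-categorical associahedra}, arXiv:2609.25316.

\bibitem{baues} H.~J. Baues, \emph{Geometry of loop spaces and the cobar construction}, Mem. Amer. Math. Soc. 25 (1980), no. 230.

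\bibitem{bergner} J.~E. Bergner, \emph{A model category structure on the category of simplicial categories}, Trans. Amer. Math. Soc. 359 (2007), 2043--2058.

\bibitem{bks} L.~J. Billera, M.~M. Kapranov, B. Sturmfels, \emph{Cellular strings on polytopes}, Proc. Amer. Math. Soc. 122 (1994), 549--555.

\bibitem{bs} L.~J. Billera, B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992), 527--549.

\bibitem{bottman} N. Bottman, \emph{2-associahedra}, arXiv:1709.00119.

\bibitem{chm} G. Cazassus, A. Hock, T. Mazuir, \emph{Bialgebras, and Lie monoid actions in Morse and Floer theory, I}, arXiv:2410.16225.

\bibitem{cjs} R.~L. Cohen, J.~D.~S. Jones, G.~B. Segal, \emph{Morse theory and classifying spaces}, preprint, 1995.

\bibitem{drs} J.~A. De Loera, J. Rambau, F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{ds} D. Dugger, D.~I. Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. 11 (2011), 225--261.

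\bibitem{fresse} B. Fresse, \emph{Iterated bar complexes of $E$-infinity algebras and homology theories}, Algebr. Geom. Topol. 11 (2011), 747--838.

\bibitem{fs} W. Fulton, B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem{ks} T. Kadeishvili, S. Saneblidze, \emph{The twisted Cartesian model for the double path fibration}, Georgian Math. J. 22 (2015).

\bibitem{kalai} G. Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A 49 (1988), 381--383.

\bibitem{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{lurie} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{may} J.~P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. 1 (1975), no. 155.

\bibitem{milgram} R.~J. Milgram, \emph{Iterated loop spaces}, Ann. of Math. 84 (1966), 386--403.

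\bibitem{quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{reiner} V. Reiner, \emph{The generalized Baues problem}, MSRI Publications 38 (1999), 293--336.

\bibitem{rs} J. Rubio, F. Sergeraert, \emph{Constructive algebraic topology}, Bull. Sci. Math. 126 (2002), 389--412.

\bibitem{smith} J.~R. Smith, \emph{Iterating the cobar construction}, Mem. Amer. Math. Soc. 109 (1994), no. 524.

\end{thebibliography}

\end{document}
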